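\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Optimal counterexamples to Sobolev regularity]{Optimal counterexamples to Sobolev regularity for degenerate Monge-Amp\`{e}re equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convex solutions to
$$\det D^2u = \rho \geq 0, \quad u|_{\partial \Omega} = 0$$
are known to be locally $C^{1,1}$ when $\rho^{1/(n-1)}$ has Lipschitz gradient. We show that if the gradient has any weaker modulus of continuity, then solutions need not even be $W^{2,1}$. The examples exist in every dimension $n \geq 2$, are strictly convex, and have $\rho > 0$ almost everywhere. We also prove a sharp interior $C^{1,\alpha}$ estimate when $\rho^{1/(n-1)}$ lies in a H\"{o}lder class below $C^{1,1}$. It determines the smallest dimension of a set on which $D^2u$ can concentrate.
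\end{abstract}
\maketitle

\section{Introduction}
We study how smooth the right side must be to guarantee $W^{2,1}$ regularity for convex Alexandrov solutions to
\begin{equation}\label{DMA}
 \det D^2u = \rho \text{ in } \Omega, \quad 0 \leq \rho \leq 1, \quad u|_{\partial \Omega} = 0.
\end{equation}
Here $\Omega \subset \R^n$ is bounded and convex, and $n \geq 2$. Throughout the paper we write
$$g := \rho^{\frac{1}{n-1}}.$$

If $\rho$ stays away from zero, no smoothness is needed. De Philippis and Figalli (\cite{DF}) proved that $u \in W^{2,1}_{loc}$ in that case, and this was improved to $W^{2,1+\epsilon}_{loc}$ in \cite{DFS} and \cite{Sch}.

Motivated by the semigeostrophic equation, Mooney (\cite{M}) considered right sides that are allowed to vanish, and found solutions to (\ref{DMA}) that are not $W^{2,1}$. For $n = 2$ the Hessian of his example has a Cantor part. For $n \geq 3$ it has a jump part, and $\rho$ can vanish there to any order less than $n-2$. De Philippis and Tione (\cite{DT}) then used convex integration to produce a planar example that is strictly convex, with $\rho > 0$ almost everywhere. Their solution can be taken $C^{1,\alpha}$ for any given $\alpha < 1$. In both planar examples $\rho$ is discontinuous.

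On the other hand, enough smoothness of $g$ compensates for the degeneracy. Global $C^{1,1}$ estimates in smooth uniformly convex domains are due to Guan (\cite{G}) and Guan, Trudinger and Wang (\cite{GTW}). B\l ocki (\cite{B}) proved the interior version: in any bounded convex domain,
\begin{equation}\label{Blocki}
 g \in C^{1,1} \quad \Longrightarrow \quad u \in C^{1,1}_{loc}(\Omega).
\end{equation}
Examples of Wang (\cite{W}) show that the power $\frac{1}{n-1}$ is the correct one for $C^{1,1}$ regularity. Since $W^{2,1}$ is a much weaker conclusion, one might expect it to hold under a much weaker hypothesis. In the plane, for instance, the results above say nothing about the whole range between continuous and $C^{1,1}$ right sides.

We show that the hypothesis in (\ref{Blocki}) cannot be relaxed at all on this scale. By a modulus we mean a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes only at $0$. Either $\omega(t) \leq Ct$, or $\omega(t)/t \rightarrow \infty$ as $t \rightarrow 0$. The space $C^{l,\omega}$ consists of the $C^l$ functions whose derivatives of order $l$ have modulus of continuity $C\omega$. Our main result is the following.

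\begin{thm}\label{Main}
 Let $n \geq 2$, and let $\omega$ be any modulus with $\omega(t)/t \rightarrow \infty$ as $t \rightarrow 0$. There is a strictly convex solution $u \in C^{1,\omega}(\overline{B_1})$ to $(\ref{DMA})$ in $B_1$ with
 $$\rho^{\frac{1}{n-1}} \in C^{1,\omega}(\overline{B_1}) \quad \text{ and } \quad \rho \in C^{2n-3,\,\omega}(\overline{B_1}),$$
 such that $D^2u$ has a nonzero Cantor part. In particular, $u \notin W^{2,1}_{loc}(B_1)$. Moreover, $u$ is smooth and $\rho$ is positive outside a compact subset of $B_1$ of measure zero.
\end{thm}

Together with (\ref{Blocki}), this identifies the threshold exactly.

\begin{cor}\label{Dichotomy}
 For $n \geq 2$ and a modulus $\omega$, the following are equivalent:
 \begin{enumerate}
  \item every solution to $(\ref{DMA})$ with $g \in C^{1,\omega}(\overline{\Omega})$ is in $W^{2,1}_{loc}(\Omega)$;
  \item every solution to $(\ref{DMA})$ with $g \in C^{1,\omega}(\overline{\Omega})$ is in $C^{1,1}_{loc}(\Omega)$;
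  \item $\omega(t) \leq Ct$ for some $C$.
 \end{enumerate}
\end{cor}

\begin{rem}
 If $\omega(t) = t|\log t|$ for small $t$, we get a single example in which $u$ and $g$ are $C^{1,\beta}$ and $\rho$ is $C^{2n-3,\beta}$ for all $\beta < 1$.
\end{rem}

\begin{rem}
 One can also measure the smoothness of $\rho$ instead of that of $g$. For $n = 2$ there is no difference. For $n = 3$ the class $C^{3,\omega}$ in Theorem \ref{Main} is again optimal, because the $C^{1,1}$ estimate of \cite{G} applies to nonnegative $C^{3,1}$ right sides. For $n \geq 4$ we do not know whether a counterexample exists with $\rho \in C^{2n-3,1}$, or with $\rho \in C^{\infty}$.
\end{rem}

As in \cite{DT}, we concentrate $u_{nn}$ on a nested sequence of sets by adding oscillations. The difference lies in how the determinant is controlled. We oscillate only where the previous Hessian has rank one. An oscillation in $x_n$ of wavelength $r$ and amplitude $r^2$ changes $u_{nn}$ by order one, and it can be cut off in the other variables at the price of $n-1$ eigenvalues of size $r^2$. The new function $g$ therefore has size $r^2$ there and varies on the scale $r$. Such a function is bounded in $C^{1,1}$, and tends to zero with $r$ in every weaker $C^{1,\omega}$ norm.

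Our second result describes how singular $D^2u$ can be when $g$ is less regular. We write $C^{\sigma}$ for $C^{0,\sigma}$ if $\sigma \leq 1$, and for $C^{1,\sigma-1}$ if $1 < \sigma < 2$.

\begin{thm}\label{Holder}
 Let $n \geq 2$ and $0 < \alpha < 1$, and set
 \begin{equation}\label{Sigma}
  \sigma = \frac{n-2+n\alpha}{n-1}.
 \end{equation}
 \begin{enumerate}
  \item If $u$ solves $(\ref{DMA})$ and $g \in C^{\sigma}(\overline{\Omega})$, then $u \in C^{1,\alpha}_{loc}(\Omega)$, and the measure $D^2u$ vanishes on sets of $\mathcal{H}^{n-1+\alpha}$ measure zero.
  \item There is a solution to $(\ref{DMA})$ with $g \in C^{\sigma}(\overline{\Omega})$ whose Hessian has a nonzero singular part, concentrated on a set of Hausdorff dimension $n-1+\alpha$. This solution is not in $C^{1,\beta}_{loc}(\Omega)$ for any $\beta > \alpha$.
 \end{enumerate}
\end{thm}

\begin{rem}
 In the plane the first part says that $0 \leq \rho \in C^{2\alpha}$ implies $u \in C^{1,\alpha}_{loc}$. In general, the limit $\alpha \rightarrow 1$ corresponds to (\ref{Blocki}), and the limit $\alpha \rightarrow 0$ corresponds to the order of vanishing $n-2$ in \cite{M}.
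\end{rem}

The estimate is proved by comparing $u$ at three collinear points, in the spirit of Korevaar's concavity maximum principle (\cite{K}), with a weight that plays the same role as the one in Pogorelov's estimate. A three-point maximum principle with a moving middle point was recently used by Hung, Liu and Trudinger (\cite{HLT}) to obtain interior estimates for fully nonlinear equations, including the Monge-Amp\`{e}re equation.

Section \ref{MainExample} contains the proof of Theorem \ref{Main}. In Section \ref{Regularity} we construct the examples for Theorem \ref{Holder}, then prove the three-point estimate, and finally deduce the theorem. We write $x = (x',x_n)$, and $A[\xi] = A\xi \cdot \xi$ for a symmetric matrix $A$. For the basic theory of Alexandrov solutions we refer to \cite{F}. In particular, we use that Monge-Amp\`{e}re measures converge weakly when the convex functions converge locally uniformly.

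\section{The Counterexample}\label{MainExample}
In this section we prove Theorem \ref{Main}. Fix a modulus $\omega$ with $\omega(t)/t \rightarrow \infty$. By concavity and monotonicity, $\min\{t,r\}/\omega(t) \leq r/\omega(r)$. Hence, for a smooth function $f$ on $\overline{B_1}$ and $0 < r \leq 1$,
\begin{equation}\label{Interpolation}
 |D^jf| \leq r^{l+1-j} \text{ for } 0 \leq j \leq l+1 \quad \Longrightarrow \quad \|f\|_{C^{l,\omega}} \leq C\left(r + \frac{r}{\omega(r)}\right).
\end{equation}
The right side tends to zero with $r$. This is the only place where the assumption on $\omega$ enters.

\subsection{Roots of Determinants}
We need to take roots of determinants that vanish, without losing smoothness. Let $a \geq 0$ be a bounded function. We say that a smooth function $f$ is \emph{dominated} by $a$ if
$$|D^jf| \leq C_{j,\delta}\,a^{1-\delta} \quad \text{ for all } j \geq 0 \text{ and } 0 < \delta < 1.$$
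If $f_1,f_2$ are dominated by $a_1,a_2$, then $f_1+f_2$ is dominated by $a_1+a_2$, and $f_1f_2$ by $a_1a_2$. Domination is preserved under multiplication by functions with bounded derivatives. A function with bounded derivatives is dominated by $a$ if $a$ has a positive lower bound on its support.

If $E \subset (-1,1)$ is a finite union of closed intervals, there is a smooth nonnegative function on $[-1,1]$ that is dominated by itself and has zero set $E$. Indeed, take $e^{-1/((t-p)(q-t))}$ on each component $(p,q)$ of $(-2,2) \backslash E$.

\begin{lem}\label{Root}
 Let $A$ be a smooth symmetric $n \times n$ matrix field with bounded derivatives of all orders, defined on a closed convex subset of a Euclidean space with nonempty interior. Let $a_1,\dots,a_{n-1} \geq 0$ be bounded functions. Assume that
 $$A \geq \tfrac{1}{2}\diag(a_1,\dots,a_{n-1},1),$$
 and that for each $i < n$ the entries in row $i$ of $A$ are dominated by $a_i$. Then $(\det A)^{\frac{1}{n-1}}$ is smooth, and its derivatives are bounded in terms of the constants in these hypotheses.
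\end{lem}
\begin{proof}
 Each term in the expansion of $\det A$ contains one entry from every row. Thus $\det A$ is dominated by $a_1\cdots a_{n-1} \leq 2^n\det A$, and hence by itself.

 Let $\gamma = \frac{1}{n-1}$ and $0 < \epsilon < 1$. A derivative of order $j \geq 1$ of $(\det A + \epsilon)^{\gamma}$ is a linear combination of products of $(\det A+\epsilon)^{\gamma-l}$ with $l$ derivatives of $\det A$, where $1 \leq l \leq j$. Such a product is at most $C(\det A+\epsilon)^{\gamma-l\delta}$. Taking $\delta = \gamma/(2j)$ gives bounds independent of $\epsilon$, and we let $\epsilon \rightarrow 0$.
\end{proof}

\subsection{The Inductive Step}
A \emph{configuration} consists of the following data:
\begin{itemize}
 \item sets $E,F \subset [-\frac{1}{2n},\frac{1}{2n}]$, each a nonempty finite union of nondegenerate closed intervals, and the set $S := E^{n-1} \times F \subset B_{1/2}$;
 \item a smooth function $m \geq 0$ on $\R$, not identically zero, supported in the interior of $F$;
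 \item continuous functions $a_1,\dots,a_{n-1} \geq 0$ on $\overline{B_1}$ that vanish on $S$ and are positive outside $\overline{B_{1/2}}$;
 \item a number $c \in (\frac{1}{2},1]$ and a function $u \in C^{\infty}(\overline{B_1})$.
\end{itemize}
We require that
\begin{equation}\label{Lower}
 D^2u \geq c\,\diag(a_1,\dots,a_{n-1},1) + \mathbf{1}_{E^{n-1}}(x')\,m(x_n)\,e_n \otimes e_n,
\end{equation}
and that
\begin{equation}\label{Rows}
 \text{row } i \text{ of } D^2u \text{ is dominated by } a_i, \quad \text{ for all } i < n.
\end{equation}
In particular $u$ is convex, and $u_{nn}$ is the only second derivative that does not vanish on $S$. By Lemma \ref{Root}, both $\rho = \det D^2u$ and $g = \rho^{\frac{1}{n-1}}$ are smooth.

The next lemma shrinks the support of $m$ by a definite factor while keeping almost all of its mass, and hardly changes $u$, $g$ and $\rho$.

\begin{lem}\label{KeyLemma}
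 Given a configuration, a number $0 < \epsilon < c - \frac{1}{2}$ and an integer $k \geq 0$, there is a new configuration, marked with tildes, with $\tilde{c} = c-\epsilon$ and the following properties.
 \begin{enumerate}
  \item $\tilde{E} \subset E$, $\,|\tilde{E}| \geq (1-\epsilon)|E|$, and the components of $\tilde{E}$ have length at most $\epsilon$.
  \item $\tilde{F} \subset F$, $\,|\tilde{F}| \leq |\supp m| + \epsilon$, $\,|\supp \tilde{m}| \leq \frac{2}{3}|\tilde{F}|$, and $\int \tilde{m} \geq (1-\epsilon)\int m$.
  \item $\tilde{a}_i = a_i + r^2(b(x_i) + \zeta(x_n))$, where $r > 0$, and $b,\zeta \geq 0$ are smooth functions with zero sets $\tilde{E}$ and $\tilde{F}$ respectively.
  \item $\tilde{u} = u$ outside $B_{7/8}$, and $\|\tilde{u}-u\|_{C^k(\overline{B_1} \backslash S)} \leq \epsilon$.
  \item $\|\tilde{u}-u\|_{C^{1,\omega}} + \|\tilde{g}-g\|_{C^{1,\omega}} + \|\tilde{\rho}-\rho\|_{C^{2n-3,\omega}} \leq \epsilon$ on $\overline{B_1}$.
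 \end{enumerate}
\end{lem}

\begin{proof}
Choose $\tilde{E}$ in the interior of $E$ so that (1) holds. Let $\tilde{F} \subset F$ be a small closed neighborhood of $\supp m$, consisting of finitely many intervals, with $|\tilde{F}| \leq |\supp m| + \epsilon$. Let $b$ and $\zeta$ be nonnegative functions, dominated by themselves, with zero sets $\tilde{E}$ and $\tilde{F}$, and let $\psi'' = b$.

Let $0 \leq \chi \leq 1$ be smooth, equal to $1$ near $\tilde{E}$, and supported in the interior of $E$. Set $X(x') = \chi(x_1)\cdots\chi(x_{n-1})$. Let $\eta$ be a smooth cutoff that is $1$ on $B_{3/4}$ and supported in $B_{7/8}$. Finally, let $P \geq 0$ be a smooth $1$-periodic function with mean $1$ that vanishes on $[0,\frac{1}{2}]$, and let $Q$ be a periodic solution of $Q'' = P-1$.

For $\Lambda$ large and $r$ small, to be chosen in this order, define
$$W = \Lambda\sum_{i < n}\psi(x_i) + \zeta(x_n)|x'|^2, \qquad Y = r^2X(x')\,m(x_n)\,Q(x_n/r),$$
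and
$$\bar{u} = u + r^2\eta W, \qquad \tilde{u} = \bar{u} + Y, \qquad \tilde{m}(t) = m(t)P(t/r).$$
Define $\tilde{a}_i$ by (3). These functions vanish on $\tilde{S} = \tilde{E}^{n-1} \times \tilde{F}$. As $r \rightarrow 0$ we have $\int \tilde{m} \rightarrow \int m$, and the proportion of $\tilde{F}$ covered by $\supp P(\cdot/r)$ is at most $\frac{1}{2} + o(1)$. Thus (2) holds for small $r$. So does (4), because $Y$ is supported in the interior of $S$.

{\bf Verification of (\ref{Lower}):} Outside $B_{3/4}$ we have $Y = 0$ and the $a_i$ have a positive lower bound. There the error $O(r^2)$ is absorbed by passing from $c$ to $\tilde{c}$.

In $B_{3/4}$ we have $D^2\tilde{u}(x) = A_r(x,x_n/r)$, where
\begin{align*}
 A_r(x,y)[\xi] = {} & D^2u[\xi] + r^2D^2W[\xi] + r^2mQ\,D^2X[\xi'] + 2r(mQ' + rm'Q)(\nabla X \cdot \xi')\xi_n \\
 &+ X\left(m(P-1) + 2rm'Q' + r^2m''Q\right)\xi_n^2,
\end{align*}
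and $P$, $Q$, $Q'$ are evaluated at the independent variable $y \in \R$. Set $|\xi|_b^2 = \sum_{i<n}b(x_i)\xi_i^2$. In the next three displays, $C$ is independent of $\Lambda$ and of $r \leq 1$. Since $\zeta'^2 \leq C\zeta$,
$$D^2W[\xi] \geq \Lambda|\xi|_b^2 + \zeta|\xi'|^2 - C\xi_n^2.$$
Any derivative of $X$ that involves $x_i$ vanishes unless $x_i \in \supp \chi'$, and $b$ has a positive lower bound on this set. Hence
$$|\nabla X \cdot \xi'| \leq C|\xi|_b, \qquad |D^2X[\xi']| \leq C|\xi|_b^2.$$
It follows that
$$A_r[\xi] \geq D^2u[\xi] + r^2\left((\Lambda - C)|\xi|_b^2 + \zeta|\xi'|^2\right) - Cr|\xi|_b|\xi_n| + \left(Xm(P-1) - Cr\right)\xi_n^2.$$
The mixed term is at most $\frac{\epsilon}{2}\xi_n^2 + \frac{C^2}{2\epsilon}r^2|\xi|_b^2$. We fix $\Lambda = 1 + C + \frac{C^2}{2\epsilon}$ and take $Cr \leq \frac{\epsilon}{2}$. Using (\ref{Lower}) for $u$, and $X \leq \mathbf{1}_{E^{n-1}}$, we obtain
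\begin{equation}\label{NewLower}
 A_r(x,y) \geq \tilde{c}\,\diag(\tilde{a}_1,\dots,\tilde{a}_{n-1},1) + X(x')m(x_n)P(y)\,e_n \otimes e_n
\end{equation}
for all $y$. Since $X = 1$ on $\tilde{E}^{n-1}$, this gives (\ref{Lower}) for $\tilde{u}$. The same computation with $P = 1$ and $Q = 0$ shows that
\begin{equation}\label{BarLower}
 D^2\bar{u} \geq \tilde{c}\,\diag(\tilde{a}_1,\dots,\tilde{a}_{n-1},1) \quad \text{ in } \overline{B_1}.
\end{equation}

{\bf Verification of (\ref{Rows}):} For $i < n$, the only nonzero entries in row $i$ of $D^2W$ are $\Lambda b(x_i) + 2\zeta$ and $2\zeta'x_i$. Both are dominated by $b(x_i) + \zeta(x_n)$. Outside $B_{3/4}$ the function $a_i$ has a positive lower bound. Since $r^2 \leq r^{2(1-\delta)}$, we conclude that row $i$ of $D^2\bar{u}$ is dominated by $\tilde{a}_i$, with constants independent of $r$.

Row $i$ of $D^2Y$ is supported in $\{x_i \in \supp\chi'\}$, where $\tilde{a}_i$ has a positive lower bound for fixed $r$. Thus $\tilde{u}$ satisfies (\ref{Rows}), and we have a configuration.

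{\bf Proof of (5):} Let $\bar{\rho} = \det D^2\bar{u}$ and $\bar{g} = \bar{\rho}^{\frac{1}{n-1}}$. As $r \rightarrow 0$ we have $\bar{u} \rightarrow u$ and $\bar{\rho} \rightarrow \rho$ in $C^{\infty}$, so $\bar{g} \rightarrow g$ uniformly. By (\ref{BarLower}), the uniform domination just proved, and Lemma \ref{Root}, the functions $\bar{g}$ are bounded in $C^3$ independently of $r$. Hence $\bar{g} \rightarrow g$ in $C^2$, and in particular in $C^{1,\omega}$.

It remains to estimate the effect of adding $Y$, which is confined to the interior of $S$. On $S$, the functions $a_i$ and the first $n-1$ rows of $D^2u$ vanish. Let $T = \diag(r^{-1},\dots,r^{-1},1)$ and $\hat{A}_r = TA_rT$. For $x \in S$ and $i,l < n$ we then have
$$(\hat{A}_r)_{il} = W_{il} + mQX_{il}, \qquad (\hat{A}_r)_{in} = rW_{in} + (mQ' + rm'Q)X_i.$$
As functions of $(x,y)$, these entries are dominated by $b(x_i) + \zeta(x_n)$, and $(\hat{A}_r)_{nn}$ has bounded derivatives, all uniformly in $r$. By (\ref{NewLower}),
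$$\hat{A}_r \geq \tfrac{1}{2}\diag\left(b(x_1) + \zeta(x_n),\dots,b(x_{n-1}) + \zeta(x_n),1\right).$$
We apply Lemma \ref{Root} on the product of each box of $S$ with $\R$. It shows that $G_r = (\det \hat{A}_r)^{\frac{1}{n-1}}$ has derivatives in $(x,y)$ of every order bounded independently of $r$. On $S$,
$$\tilde{g}(x) = r^2G_r(x,x_n/r), \qquad \tilde{\rho}(x) = r^{2n-2}\det\hat{A}_r(x,x_n/r).$$
The functions $\bar{g}$ and $\bar{\rho}$ have the same form on $S$, with $P = 1$ and $Q = 0$. Therefore, in all of $\overline{B_1}$,
$$|D^j(\tilde{u}-\bar{u})| + |D^j(\tilde{g}-\bar{g})| \leq C_jr^{2-j}, \qquad |D^j(\tilde{\rho}-\bar{\rho})| \leq C_jr^{2n-2-j},$$
with $C_j$ independent of $r$. By (\ref{Interpolation}), (5) holds when $r$ is small.
\end{proof}

\subsection{Passing to the Limit}
We start from a function that is radial near $\partial B_1$ and depends only on $x_n$ in $B_{1/2}$, and apply Lemma \ref{KeyLemma} infinitely many times.

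\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
Let $\vartheta(t) = 0$ for $t \leq \frac{1}{4}$, and $\vartheta'(t) = e^{-1/(t-1/4)}$ for $t > \frac{1}{4}$. Set $a(x) = \vartheta'(|x|^2)$. The Hessian of $\vartheta(|x|^2)$ is at least $2aI$, and its entries are dominated by $a$. With the cutoff $\eta$ from the previous proof, let
$$u_0 = N\left(\vartheta(|x|^2) - \vartheta(1)\right) + \eta(x)x_n^2.$$
Since $\eta = 1$ in $B_{3/4}$ and $a$ has a positive lower bound outside $B_{3/4}$, for large $N$ we have $D^2u_0 \geq \diag(a,\dots,a,2)$, and the first $n-1$ rows of $D^2u_0$ are dominated by $a$. We thus get a configuration by taking $a_{0,i} = a$, $\,c_0 = 1$, $\,E_0 = F_0 = [-\frac{1}{2n},\frac{1}{2n}]$, and any admissible $m_0 \leq 1$.

For $k \geq 0$, obtain configuration $k+1$ from configuration $k$ by Lemma \ref{KeyLemma} with $\epsilon = 2^{-k-2}$. This is allowed because $c_k = \frac{1}{2} + 2^{-k-1}$. By property (5), $u_k \rightarrow u$ and $g_k \rightarrow g$ in $C^{1,\omega}$, and $\rho_k \rightarrow \rho = g^{n-1}$ in $C^{2n-3,\omega}$. The limit $u$ is convex, vanishes on $\partial B_1$, and solves $\det D^2u = \rho$ in the Alexandrov sense.

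By (2) we have $|F_{k+1}| \leq \frac{2}{3}|F_k| + 2^{-k-2}$ for $k \geq 1$. Hence the compact sets $F_{\infty} = \bigcap F_k$ and $S_{\infty} = \bigcap S_k$ have measure zero. By (1) and (2) there is $\kappa > 0$ with $|E_j|^{n-1}\int m_j \geq \kappa$ for all $j$. For $j \geq k$, (\ref{Lower}) gives
$$\int_{S_k}\partial_{nn}u_j \geq \int_{S_j}m_j(x_n)\,dx \geq \kappa.$$
The nonnegative measures $\partial_{nn}u_j$ converge weakly to $\partial_{nn}u$ and $S_k$ is compact, so $\partial_{nn}u(S_k) \geq \kappa$. Letting $k \rightarrow \infty$ we find
$$\partial_{nn}u(S_{\infty}) \geq \kappa.$$
Thus $D^2u$ has a nonzero singular part. Since $\nabla u$ is continuous, this is a Cantor part.

By (4), $u$ is smooth outside $S_{\infty}$. The functions $a_{k,i}$ increase with $k$, so $\rho \geq 2^{-n}\prod_{i<n}a_{k,i}$ for every $k$. By (3), $\rho$ is positive outside the compact null set $\overline{B_{1/2}} \cap \{x_n \in F_{\infty}\}$, which contains $S_{\infty}$.

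We next check strict convexity. For $k \geq 1$, let $r_k$ and $b_k = \psi_k''$ be the quantities used to build configuration $k$. By (3) and (\ref{Lower}), the function
$$u - \frac{x_n^2}{4} - \frac{r_k^2}{2}\sum_{i<n}\psi_k(x_i)$$
is convex. Suppose that $u$ is affine on a segment. Then $x_n$ is constant on the segment, and $\psi_k$ is affine on its projection to the $x_i$ axis for each $i < n$. Each projection is therefore a point or is contained in a component of $E_k$. This holds for all $k$, so by (1) the segment is a point.

Multiplying $u$ by a small positive constant, we arrange that $\rho \leq 1$.
\end{proof}

In Corollary \ref{Dichotomy}, Theorem \ref{Main} shows that (1) implies (3). B\l ocki's theorem (\ref{Blocki}) shows that (3) implies (2), and (2) clearly implies (1).

\section{A Regularity Result}\label{Regularity}
In this section we prove Theorem \ref{Holder}. We fix $0 < \alpha < 1$ and define $\sigma \in (0,2)$ by (\ref{Sigma}).

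\subsection{Examples with Small Singular Set}
Like the planar example in \cite{M}, our examples extend a function of one variable whose second derivative is a Cantor measure. We do this by undoing the construction of the Cantor set, one generation at a time, as $|x'|$ increases.

\begin{prop}\label{CantorExample}
 There is a solution to $(\ref{DMA})$ with $g \in C^{\sigma}(\overline{\Omega})$ whose Hessian has a nonzero singular part, concentrated on a set of Hausdorff dimension at most $n-1+\alpha$.
\end{prop}

\begin{proof}
Let
$$r_k = 2^{-k/\alpha + \sqrt{k}}, \qquad \psi(y) = 2^{-(1+1/\alpha)y + \sqrt{y}}, \qquad h_k = \psi(k) = 2^{-k}r_k, \qquad M_k = h_kr_k^{-2}.$$
Fix $k_0 \geq 2$ so large that for $k \geq k_0$ we have $r_k \leq 1 \leq M_k$ and the ratios $r_{k+1}/r_k$ lie in a compact subinterval of $(0,\frac{1}{2})$, and so that $-\psi' \geq c\psi$ and $\psi'' + 2\psi'/y \geq c\psi$ for $y \geq k_0$. Below, $c$ and $C$ denote positive constants independent of $k$.

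{\bf The Cantor measure:} Let $\Gamma_{k_0} = \{0\}$ and $\Gamma_{k+1} = \Gamma_k + \{\pm r_k/2\}$. The intervals $[z-r_k,z+r_k]$ with $z \in \Gamma_k$ are disjoint, and their unions decrease to a Cantor set $\mathcal{C}$. Let $\beta(t) = e^{-1/(1-t^2)}$ for $|t| < 1$, extended by zero, and set
$$m_k(t) = M_k\sum_{z \in \Gamma_k}\beta\left(\frac{t-z}{r_k}\right), \qquad f_k(t) = \frac{1}{2}\int|t-\tau|\,m_k(\tau)\,d\tau, \qquad \varphi_k = f_{k+1}-f_k.$$
On each interval of generation $k$, the function $\varphi_k'' = m_{k+1}-m_k$ has zero integral and zero first moment. Hence $\varphi_k$ vanishes outside these intervals, and on each of them it has the form $h_k\varphi((t-z)/r_k)$. The profile $\varphi$ has derivatives bounded independently of $k$. It satisfies $\varphi'' = -\beta$ in a fixed neighborhood of $\pm 1$, and $\varphi = \varphi' = 0$ at $\pm 1$. Thus $|\varphi^{(j)}| \leq C_j\beta^{1/2}$ for all $j \geq 0$, which gives
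\begin{equation}\label{Profile}
 |\varphi_k^{(j)}| \leq C_jr_k^{-j}h_k, \qquad |\varphi_k^{(j+1)}| \leq C_jr_k^{-j}(h_km_k)^{1/2}.
\end{equation}
In particular $f_k$ converges uniformly to a convex function $f$, and $f''$ is a nonzero measure with support $\mathcal{C}$.

{\bf The extension:} Let $\chi(y) = e^{-1/y}/(e^{-1/y} + e^{-1/(1-y)})$ on $(0,1)$, extended by $0$ to the left and by $1$ to the right. Then $|\chi^{(j)}| \leq C_j(1-\chi)^{1/2}$ for $j \geq 1$. Write $s = |x'|$, and $y = 1/(s-1)$ for $s > 1$. In the cylinder $\{s < 1 + 1/k_0\}$ define
$$u = \begin{cases}
       \frac{1}{2}x_n^2 + f(x_n), & s \leq 1, \\
       \frac{1}{2}x_n^2 + f_k(x_n) + \chi(y-k)\varphi_k(x_n) + A\psi(y), & k \leq y \leq k+1.
      \end{cases}
$$
This function is smooth for $s > 1$. In the shell $\{k \leq y \leq k+1\}$ we have
\begin{align*}
 u_s &= -y^2(A\psi' + \chi'\varphi_k), & u_{ss} &= y^4(A\psi'' + \chi''\varphi_k) + 2y^3(A\psi' + \chi'\varphi_k), \\
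 u_{sn} &= -y^2\chi'\varphi_k', & u_{nn} &= 1 + (1-\chi)m_k + \chi m_{k+1}.
\end{align*}
By (\ref{Profile}), $u_{sn}^2 \leq Ck^4h_ku_{nn}$ with $C$ independent of $A$. We can therefore fix $A$ so large that
$$u_s \geq k^2h_k, \qquad u_{ss} \geq k^4h_k, \qquad u_{sn}^2 \leq \tfrac{1}{2}u_{ss}u_{nn}$$
in every shell. Then $D^2u > 0$ for $s > 1$, and
$$\rho := \det D^2u = (u_s/s)^{n-2}(u_{ss}u_{nn} - u_{sn}^2)$$
satisfies
\begin{equation}\label{RhoSize}
 ch_k^{n-1}u_{nn} \leq \rho \leq k^Ch_k^{n-1}u_{nn} \leq k^Ch_k^{n-1}M_k.
\end{equation}
Since $2^{-k} = 2^{-\alpha\sqrt{k}}r_k^{\alpha}$, the definition of $\sigma$ gives
\begin{equation}\label{Scaling}
 h_k^{n-1}M_k = 2^{-nk}r_k^{n-2} = 2^{-n\alpha\sqrt{k}}r_k^{(n-1)\sigma}.
\end{equation}

Set $\rho = 0$ for $s \leq 1$. To see that $u$ is convex and solves $\det D^2u = \rho$ across $\{s = 1\}$, replace it by $\frac{1}{2}x_n^2 + f_k(x_n) + A\psi(y)$ in $\{s \leq 1 + 1/k\}$, where the last term is understood to vanish for $s \leq 1$. The resulting functions are smooth and convex, and they converge uniformly to $u$. In the modified region their Hessian determinants are at most $k^Ch_k^{n-1}M_k$. By (\ref{RhoSize}) and (\ref{Scaling}), the determinants converge uniformly to $\rho$, as required.

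{\bf Regularity of $g$:} Each of the functions $w = \beta,\,\chi,\,1-\chi$ satisfies
$$|w^{(j)}| \leq C_j(L^{2j}w + e^{-L}) \quad \text{ for all } L \geq 1.$$
For $\beta$ this follows from $|\beta^{(j)}| \leq C_j(1-t^2)^{-2j}\beta$ by considering whether or not $(1-t^2)^{-1} \leq 2L$, and the other two cases are the same. We take $L = k/\alpha$, so that $M_ke^{-L} \leq 1$. In the $k^{th}$ shell we obtain, for $j \leq 2$,
$$|D^ju_{nn}| \leq k^Cr_k^{-j}u_{nn}.$$
By (\ref{Profile}) we also have
$$|D^ju_s| + |D^ju_{ss}| \leq k^Cr_k^{-j}h_k, \qquad |D^ju_{sn}| \leq k^Cr_k^{-j}(h_ku_{nn})^{1/2}.$$
With the lower bound in (\ref{RhoSize}), these give $|D^j\rho| \leq k^Cr_k^{-j}\rho$. Hence, by (\ref{RhoSize}) and (\ref{Scaling}),
$$|D^jg| \leq k^Cr_k^{-j}g \leq k^C2^{-\alpha\sqrt{k}}r_k^{\sigma-j}, \qquad j \leq 2.$$
In $\{s < 1 + \frac{1}{k_0+1}\}$, $g$ is the sum over $k > k_0$ of the smooth functions
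$$\left(\chi(y-k+1) - \chi(y-k)\right)g.$$
These obey the same bounds, so by interpolation their $C^{\sigma}$ norms are at most $k^C2^{-\alpha\sqrt{k}}$. This is summable, so $g \in C^{\sigma}$ there.

{\bf The domain:} Fix $z \in \mathcal{C}$, and let $\ell$ be a supporting line to $\frac{1}{2}t^2 + f(t)$ at $z$. Then $u - \ell(x_n) \geq \frac{1}{2}(x_n-z)^2$, and $u$ is strictly increasing in $s$ for $s > 1$. So for small $\epsilon > 0$, the convex set $\Omega = \{u - \ell(x_n) < \epsilon\}$ is compactly contained in $\{s < 1 + \frac{1}{k_0+1}\}$. A small multiple of $u - \ell(x_n) - \epsilon$ solves (\ref{DMA}) in $\Omega$.

The singular part of its Hessian is nonzero near $(0,z)$, and is concentrated on the union of $\{s = 1\}$ and $\{s < 1,\ x_n \in \mathcal{C}\}$. The first set has dimension $n-1$. The second is covered by $C2^kr_k^{1-n}$ balls of radius $r_k$, so it has dimension at most $n-1+\alpha$.
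\end{proof}

\subsection{A Three-Point Estimate}
We now prove an a priori estimate. It uses only a one-sided consequence of $g \in C^{\sigma}$, namely
\begin{equation}\label{OneSided}
 g(\theta a + (1-\theta)b) \leq \theta g(a) + (1-\theta)g(b) + G|a-b|^{\sigma}
\end{equation}
for all $a,b \in \Omega$ and $0 < \theta < 1$.

\begin{prop}\label{ThreePoint}
 Let $\Omega \subset B_R$ be convex, and let $u \in C^{\infty}(\overline{\Omega})$ be a convex function with $u|_{\partial\Omega} = 0$ and $\det D^2u = g^{n-1}$. Assume that $0 < g \leq 2$ and that $(\ref{OneSided})$ holds. Then for every $\delta > 0$,
 $$u(x+y) + u(x-y) - 2u(x) \leq C(n,\alpha,R,G,\delta)\,|y|^{1+\alpha}$$
 whenever $u(x) \leq -3\delta$ and $u(x \pm y) \leq -\delta/2$.
\end{prop}

\begin{proof}
In this proof $c$ and $C$ depend only on $n,\alpha,R,G,\delta$. Let $K = \{u \leq -\delta/2\}$. Alexandrov's maximum principle gives $|u|^n \leq C\operatorname{dist}(\cdot,\partial\Omega)$, so $|u| + |\nabla u| \leq C$ on $K$. Set
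$$Z(x) = -u(x) - 2\delta + \delta R^{-2}|x|^2.$$
Then $|Z| + |\nabla Z| \leq C$ on $K$. Moreover $u < -\delta$ where $Z > 0$, and $Z \geq \delta$ where $u \leq -3\delta$.

For distinct $a,b \in K$ and $0 < \theta < 1$, write
$$x = \theta a + (1-\theta)b, \qquad h = b-a, \qquad q = \theta(1-\theta)|h|^2 = |x-a||b-x|,$$
and
$$\Phi = \theta u(a) + (1-\theta)u(b) - u(x).$$
Let $\mu = \frac{1+\alpha}{2} < 1$ and
$$M = \sup \frac{\Phi\,Z_+(x)^{\alpha}}{q^{\mu}}.$$
It suffices to show that $M \leq C$, since we may then take $\theta = \frac{1}{2}$. We assume that $M$ is large. Because $u$ is smooth, $\Phi = O(q)$ and the quotient tends to zero with $q$. The supremum is thus attained, and from now on $a,b,\theta$ denote a maximizer and $Z = Z(x) > 0$.

The gradient bound gives $\Phi \leq C\theta(1-\theta)|h|$, and so $M \leq C(Z/|h|)^{\alpha}$. Therefore
$$\epsilon := |h|/Z \leq CM^{-1/\alpha}$$
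is as small as we wish, and
$$|h| \leq C\epsilon, \qquad \Phi/Z \leq C\epsilon.$$
Since $u(x) < -\delta$, the points $a$ and $b$ lie in the interior of $K$. Consequently
\begin{equation}\label{Touching}
 \Phi \leq Mq^{\mu}Z(x)^{-\alpha}
\end{equation}
for all nearby triples, with equality at the maximizer. We take second variations of (\ref{Touching}) in three ways. Let $e = h/|h|$ and $t = 2\mu\Phi/q$.

{\bf Moving an endpoint:} Write $a = x - pe$ and $b = x + se$, so that $q = ps$ and $\theta = s/(p+s)$. Multiplied by $p+s$, the inequality (\ref{Touching}) reads
$$s\left(u(x-pe) - u(x)\right) + p\left(u(x+se) - u(x)\right) \leq MZ^{-\alpha}s^{\mu}(p^{1+\mu} + sp^{\mu}).$$
Differentiating twice in $p$, with $x$ and $s$ fixed, gives
$$0 < u_{ee}(a) \leq \frac{t}{2}\left(1 + \mu - (1-\mu)\frac{s}{p}\right).$$
The same holds at $b$ with $p$ and $s$ exchanged. Thus $p$ and $s$ are comparable, and
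\begin{equation}\label{Ends}
 q \geq c|h|^2, \qquad u_{ee}(a),\ u_{ee}(b) \leq \frac{1+\mu}{2}\,t.
\end{equation}

{\bf Moving the middle point:} Fix $a$ and $b$, and move $x$ with unit speed in the direction $e$. Then $\Phi'' = -u_{ee}(x)$, $\,q'' = -2$ and $|q'| \leq |h|$. We get
$$-u_{ee}(x) \leq \Phi\left(-\frac{2\mu}{q} - \mu(1-\mu)\frac{q'^2}{q^2} - 2\mu\alpha\frac{q'Z_e}{qZ} + \alpha(1+\alpha)\frac{Z_e^2}{Z^2} - \alpha\frac{Z_{ee}}{Z}\right).$$
The third and fourth terms in the parentheses are at most $C\epsilon/q$, and $-Z_{ee} \leq u_{ee}(x)$. Since $\Phi/Z \leq C\epsilon$, we conclude that
\begin{equation}\label{Middle}
 u_{ee}(x) \geq (1 - C\epsilon)\,t.
\end{equation}

{\bf Moving the segment:} Given $\xi \in \R^n$, let $\lambda = \nabla Z(x) \cdot \xi/Z$. Keep $\theta$ fixed, and replace $x$ by $x + \tau\xi$ and $h$ by $(1+\tau\lambda)h$. The three points move linearly in $\tau$. The velocities $\xi_a$ and $\xi_b$ of the endpoints differ from $\xi$ by multiples of $e$. The right side of (\ref{Touching}) becomes
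$$\Phi\,(1+\tau\lambda)^{1+\alpha}\left(\frac{Z(x+\tau\xi)}{Z}\right)^{-\alpha} = \Phi\left(1 + \tau\lambda - \frac{\alpha\tau^2}{2Z}D^2Z(x)[\xi] + o(\tau^2)\right).$$
Comparing the terms of second order gives
\begin{equation}\label{Sideways}
 \theta D^2u(a)[\xi_a] + (1-\theta)D^2u(b)[\xi_b] + \frac{2\alpha\delta}{R^2}\frac{\Phi}{Z}|\xi|^2 \leq \left(1 + \alpha\frac{\Phi}{Z}\right)D^2u(x)[\xi].
\end{equation}

{\bf Using the equation:} For a point $z$, define a quadratic form on $e^{\perp}$ by
$$N(z)[v] = \min_{\tau \in \R}D^2u(z)[v + \tau e].$$
This is the Schur complement of $u_{ee}$, so $\det N = g^{n-1}/u_{ee}$. For $v \in e^{\perp}$, take $\xi = v + \tau e$ in (\ref{Sideways}), with $\tau$ the minimizer at $x$. Since $|\xi| \geq |v|$, we obtain
$$\theta N(a) + (1-\theta)N(b) + c\frac{\Phi}{Z}I \leq (1 + C\epsilon)N(x).$$
By Minkowski's inequality, $\det^{1/(n-1)}$ is superadditive on nonnegative forms in $n-1$ variables. Combining this with (\ref{Ends}) and (\ref{Middle}) yields
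$$\kappa\left(\theta g(a) + (1-\theta)g(b)\right) + c\,t^{\frac{1}{n-1}}\frac{\Phi}{Z} \leq (1 + C\epsilon)g(x), \qquad \kappa := \left(\frac{2}{1+\mu}\right)^{\frac{1}{n-1}} > 1.$$
For $M$ large we have $1 + C\epsilon \leq \kappa$, and then (\ref{OneSided}) implies
$$t^{\frac{1}{n-1}}\frac{\Phi}{Z} \leq C|h|^{\sigma}.$$
Finally, $Z \leq C$ and $c|h|^2 \leq q \leq |h|^2$, so $\Phi \geq cM|h|^{1+\alpha}$ and $t \geq cM|h|^{\alpha-1}$. Since $1 + \alpha + \frac{\alpha-1}{n-1} = \sigma$, the powers of $|h|$ cancel and $M^{\frac{n}{n-1}} \leq C$.
\end{proof}

\subsection{H\"{o}lder Regularity of the Gradient}
Theorem \ref{Holder} now follows by approximation.

\begin{proof}[{\bf Proof of Theorem \ref{Holder}}]
Assume that $u$ solves (\ref{DMA}) with $g \in C^{\sigma}(\overline{\Omega})$. Then (\ref{OneSided}) holds for some $G$. Exhaust $\Omega$ by smooth uniformly convex domains $\Omega_j \subset\subset \Omega$. On $\overline{\Omega_j}$, let $g_j$ be $1/j$ plus a mollification of $g$ at a scale smaller than $\operatorname{dist}(\Omega_j,\partial\Omega)$. Then $0 < g_j \leq 2$, and $g_j$ satisfies (\ref{OneSided}) with the same $G$.

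By \cite{CNS} there are convex solutions $u_j \in C^{\infty}(\overline{\Omega_j})$ to $\det D^2u_j = g_j^{n-1}$ that vanish on $\partial\Omega_j$. By Alexandrov's maximum principle and uniqueness for the Dirichlet problem, $u_j \rightarrow u$ locally uniformly. Unless $u$ vanishes identically, it is negative in $\Omega$. Proposition \ref{ThreePoint} thus gives
$$u(x+y) + u(x-y) - 2u(x) \leq C|y|^{1+\alpha}$$
for $x$ in any compact subset of $\Omega$ and $|y|$ small. By convexity, for every $p \in \partial u(x)$,
$$0 \leq u(x+y) - u(x) - p \cdot y \leq C|y|^{1+\alpha}.$$
It follows that $u \in C^{1,\alpha}_{loc}(\Omega)$. Integrating this inequality against the Laplacian of a cutoff function at scale $r$, we get $\Delta u(B_r(x)) \leq Cr^{n-1+\alpha}$. Since $|D^2u| \leq \Delta u$ as measures, $D^2u$ vanishes on sets of $\mathcal{H}^{n-1+\alpha}$ measure zero. This proves (1).

For (2), take the solution from Proposition \ref{CantorExample}. By (1), the set that carries the singular part of its Hessian has dimension exactly $n-1+\alpha$. If this solution were $C^{1,\beta}_{loc}$ for some $\beta > \alpha$, the argument just given would show that its Hessian vanishes on that set, a contradiction.
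\end{proof}

\end{document}
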